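\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bal}{\boldsymbol{\alpha}}

\begin{document}

\begin{center}
{\Large\bf Neutrino oscillations in pion decay beams:\\[2mm]
Incoherent summation for an arbitrary pion state}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Accelerator searches for sterile neutrinos average the oscillation probability over the decay pipe, although quantum mechanics prescribes a sum of amplitudes. The two procedures are known to agree for pointlike pions and have been reported to differ for wave packets of finite size. We prove that, if the muon is not detected, they agree for every pion state, up to an explicit error which does not depend on the size, shape or purity of the packet. The proof holds in three dimensions and allows arbitrary interactions of the pion and static fields acting on the muon. It rests on the completeness of the muon states on the past light cone of the detector and on the nonzero muon mass. For GeV energy bins in the MINOS near detector the error, normalized to the weighted number of pion decays, is below $2\cdot10^{-8}$ at $m_4^2=1$~eV$^2$ and below $3\cdot10^{-6}$ at $15$~eV$^2$.
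\end{abstract}

\section{Introduction}

The MINOS near detector (ND) is located at $L=1.04$ km from the target, and the decay pipe occupies $l_p=675$ m of this distance. For $\Delta m^2\sim1$ eV$^2$ the source is thus comparable in size to the oscillation length $l_\nu$. Hernandez and Smirnov \cite{HS} showed that oscillations in the ND, partly washed out by the size of the source, modify the bound \cite{minos} on sterile neutrino mixing. They also found that the comparison with the far detector (FD) loses its sensitivity above about $15$ eV$^2$. Averaging of the probability over the decay point remains the standard procedure in such studies \cite{recent}.

This procedure needs a justification, since a pion can emit coherently along its whole path. It was shown in \cite{HS}, and in more detail by Akhmedov, Hernandez and Smirnov \cite{AHS}, that the sums of amplitudes and of probabilities coincide in one dimension for a pointlike pion and a pointlike detector. For a pion packet of width $\sigma_{x\pi}$ the equivalence was found in \cite{AHS} to be broken by a term of order
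\be
\frac{v_\nu}{v_\nu-v_\pi}\,\frac{\sigma_{x\pi}}{l_\nu},
\label{ahs}
\ee
which is enhanced by the square of the pion Lorentz factor.

Jones \cite{Jones} considered general pion density matrices in one dimension, traced out the muon, and computed the packet width produced by collisions with gas. Field theory calculations with Gaussian packets lead to the classical rate with small corrections \cite{Cardall,KS}. The most general result known to us is that of Dobrev, Melnikov and Schwetz \cite{DMS}. They expressed the rate in three dimensions through the Wigner function of a free parent particle. Their derivation assumes that this function varies little over momenta of order $1/l_\nu$, which excludes packets as long as the oscillation length. The neglected terms are estimated rather than bounded, and the Wigner function need not be positive.

Here we remove the assumptions on the shape of the pion state. We show that the quantum event rate equals the average of the standard probability over a \emph{positive} distribution in energy and distance, which does not depend on the neutrino masses. The error obeys the bound (\ref{main}), which holds uniformly for all pion states. We also show that the term (\ref{ahs}) arises from fixing the muon momentum and disappears when this momentum is summed over.

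In Sec.~2 we define the two summation procedures. In Sec.~3 we perform the sum over the muon states, and in Sec.~4 we derive the bound. Sec.~5 applies it to MINOS and Sec.~6 contains conclusions. Two operator inequalities are proved in the Appendix.

\section{The event rate. Incoherent summation}

Let the detection point be at the origin, and let $r=|\bx|$ be the distance to the production point. The rate in an extended detector is an integral over detection points, so it suffices to consider one of them.

We use the usual framework of oscillation theory. The decay is treated in the lowest order in the vertex $g\,\pi\,\bar\nu_{\mu L}\mu_R$. The coupling is fixed by the rest frame width $\Gamma_0=g^2E_0^2/4\pi m_\pi$, where $E_0=(m_\pi^2-m_\mu^2)/2m_\pi$. Neutrinos are ultrarelativistic and propagate in vacuum. Their propagator is taken in the radiation zone, $Er\gg1$ \cite{GS}, and their masses are kept only in its phase. Our further assumptions are the following.

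\begin{enumerate}
\item The pion is described by $\psi(x)$, the result of applying the pion annihilation field to the initial state. It is a vector in the Hilbert space of all other particles, and $|\psi|$ is its norm in that space. This covers mixed and entangled states, focusing, collisions, absorption and depletion by decay. We require only that $\psi$ vanish for $r>L$, that $\int d^4x\,|\psi|^2/r^2<\infty$, and that $\psi$ contain only energies $0<\Omega\le\Omega_m$. The energy of the proton beam provides $\Omega_m$.

\item The muon is not detected. Its Hamiltonian is $H=\bal\cdot\mathbf p+V(\bx)$, where the bounded Hermitian matrix $V$ contains the mass term and any static fields. The spectrum has a gap, $|H|\ge M$. For a free muon, or in a magnetic field, $M=m_\mu$. We write $H\chi_a=\omega_a\chi_a$, and $\sum_a$ includes integration over the continuum.

\item Events are counted regardless of the arrival time. The effective area for a given bin is $A(E)$, where $E$ is the neutrino energy.
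\end{enumerate}

After integration over the arrival time, different $E$ do not interfere \cite{KNW}. The amplitude for the mass eigenstate $\nu_j$ and the muon state $a$ is
\be
{\cal M}_j(E,a)=\int d^4x\;e^{i(E+\omega_a)t}\,\frac{e^{iEr}}{r}\,
e^{-im_j^2r/2E}\;\chi_a^\dagger(\bx)\,u(\bx)\,\psi(x).
\label{amp}
\ee
The unit spinor $u$ comes from the numerator of the neutrino propagator, and it also carries the neutrino spin index. The neutrino moves along $-\bx$, and the scalar vertex reverses the sign of $\bal$. Therefore
\be
\Pi u=u,\qquad \Pi\equiv\tfrac12(1+\alpha_r),\qquad \alpha_r\equiv\bal\cdot\bx/r .
\label{proj}
\ee
The number of events of flavor $\beta$ equals
\be
N=\sum_{j,k}c_jc_k^*\,I_{jk},\qquad
I_{jk}=\frac{g^2}{8\pi^3}\int dE\,E^2A(E)\sum_{\omega_a>0}{\cal M}_k^\dagger{\cal M}_j ,
\label{coh}
\ee
where $c_j=U_{\mu j}^*U_{\beta j}$. This is the coherent summation, in which any two points of the source can interfere. The bound of Sec.~4 follows from Eq.~(\ref{coh}) with no further approximation.

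To define the incoherent summation we cut the source into slices of thickness $d$:
\be
h_R(r)=(2\pi d^2)^{-1/4}e^{-(r-R)^2/4d^2},\qquad \int dR\,h_R^2(r)=1 .
\ee
Let ${\cal M}^R$ be the amplitude (\ref{amp}) with $m_j=0$ and with $\psi$ replaced by $h_R\psi$. The unoscillated flux from the slice at distance $R$ is
\be
F(E,R)=\frac{g^2E^2}{8\pi^3}\sum_{\omega_a>0}|{\cal M}^R(E,a)|^2\ \ge0 .
\label{flux}
\ee
Folding it with the standard probability $P_{\mu\beta}=|\sum_jc_je^{-im_j^2R/2E}|^2$ gives
\be
N^{inc}=\int dE\,dR\;A\,F\,P_{\mu\beta},\qquad
I^{inc}_{jk}=\int dE\,dR\;A\,F\,e^{-i\Delta m^2_{jk}R/2E}.
\label{inc}
\ee

The function $F$ contains no oscillation physics. It is the quantity which a beam simulation evaluates with the golden rule. If $\psi$ is locally a plane wave and the muon is free, that rule gives the familiar expression
\be
F(E,R)\simeq\int d^4x\;2m_\pi\Gamma_0|\psi|^2\,\frac{(E/E_0)^2}{4\pi r^2}\;h_R^2(r)\,\delta\big(E-E(x)\big).
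\label{golden}
\ee
Here $2m_\pi\Gamma_0|\psi|^2$ is the number of decays per unit four-volume, and $E(x)$ follows from two-body kinematics. We use Eq.~(\ref{golden}) only for interpretation and for an example in Sec.~5.

\section{Coherent production. Sum over the muon states}

Let us begin with the one-dimensional model of \cite{HS,AHS}. There $x$ is the distance from the target, the dispersion relations are linearized, and the oscillation phase is evaluated at the mean energy $\bar E$. Let $G(x,t)$ be the envelope of the pion wave function, and let $q$ be the deviation of the muon momentum from its central value. A neutrino detected at time $t$ was emitted from $x$ at time $t-L+x$. Up to a phase independent of $j$, its amplitude is
\be
a_j(t,q)=\int dx\;G(x,t-L+x)\,e^{-iq(1-v_\mu)x}\,e^{-im_j^2(L-x)/2\bar E}.
\ee
In \cite{AHS} the muon is a plane wave with one fixed $q$. Two points then interfere if they lie on one neutrino world line inside the pion packet, that is, if $|x-x'|\lesssim\sigma_{x\pi}/(1-v_\pi)$. This is the length which appears in Eq.~(\ref{ahs}). For an undetected muon, however, the rate has to be summed over $q$. The sum produces $\delta(x-x')$:
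\be
\int dt\,dq\;a_ja_k^*=\frac{2\pi}{1-v_\mu}\int dx\,dt\;|G(x,t)|^2\,e^{-i\Delta m^2_{jk}(L-x)/2\bar E}.
\label{oned}
\ee
If $G=G_0(x-v_\pi t)\,e^{-\Gamma t/2}$ inside the pipe, then $\int dt\,|G|^2\propto e^{-\Gamma x/v_\pi}$ for any shape $G_0$. In this model the effective probability of \cite{HS} is therefore exact for packets of any width.

The reason is that two interfering points are separated by a lightlike interval, and a massive muon cannot pass through both of them. Its state thus records the place of the decay.

We now turn to three dimensions and exact muon dynamics. Define
\be
\Psi_a=e^{i\omega_ar}\chi_a,\qquad
\varphi_\Omega=u\,\frac{e^{i\Omega r}}{r}\int dt\,e^{i\Omega t}\psi .
\ee
In terms of the usual scalar product of wave functions, Eq.~(\ref{amp}) becomes
\be
{\cal M}_j=\big(\Psi_a,\;e^{-im_j^2r/2E}\varphi_\Omega\big),\qquad \Omega=E+\omega_a .
\label{amp2}
\ee
The $\Psi_a$ are the muon modes evaluated on the cone $t=-r$. They obey $H\Psi_a=2\omega_a\Pi\Psi_a$. This suggests introducing, on the space of functions with $\Pi\varphi=\varphi$, the bounded Hermitian operator
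\be
K=2\,\Pi H^{-1}\Pi ,
\label{K}
\ee
which plays the role of the inverse muon energy. We will show that for any such $\varphi$ of compact support and any bounded function $f$
\be
2\sum_af(\omega_a)\,|(\Psi_a,\varphi)|^2=\big(\varphi,\,f(1/K)\,\varphi\big).
\label{compl}
\ee

First we check that $K$ has no zero modes. Suppose that $K\varphi=0$ and put $\Xi=H^{-1}\varphi$. Then $\Pi\Xi=0$, so that $\Xi^\dagger H\Xi=\Xi^\dagger\varphi=0$ at each point. The imaginary part of this equality is $\nabla\cdot(\Xi^\dagger\bal\,\Xi)=0$. Since $\alpha_r\Xi=-\Xi$, the current is radial and has magnitude $|\Xi|^2$. Hence $r^2|\Xi|^2$ is constant along each ray. As $\Xi$ is normalizable, $\Xi=0$ and $\varphi=0$.

Next take ${\rm Im}\,\zeta>0$ and put $\Xi=e^{i\zeta r}(H-\zeta)^{-1}e^{-i\zeta r}\varphi$. This function lies in the domain of $H$, because $\varphi$ has compact support and $e^{i\zeta r}$ is bounded together with its gradient. From $[H,e^{i\zeta r}]=\zeta\alpha_re^{i\zeta r}$ we find $H\Xi=\varphi+2\zeta\Pi\Xi$. Acting with $2\Pi H^{-1}$ gives $2\Pi\Xi=K(1-\zeta K)^{-1}\varphi$. Therefore
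\be
\Big(\varphi,\frac{1}{1/K-\zeta}\,\varphi\Big)=2\sum_a\frac{n_a(\zeta)}{\omega_a-\zeta},\qquad
n_a(\zeta)=(\varphi,e^{i\zeta r}\chi_a)(\chi_a,e^{-i\zeta r}\varphi).
\ee
The $n_a$ are entire functions, and by completeness of the $\chi_a$ the sum $\sum_a|n_a(\zeta)|$ is bounded on compact sets. So the terms $[n_a(\zeta)-n_a(\omega_a)]/(\omega_a-\zeta)$ do not contribute to the discontinuity across any finite real interval. In computing this discontinuity we may replace $n_a(\zeta)$ by $n_a(\omega_a)=|(\Psi_a,\varphi)|^2$. The discontinuity of the left side gives the spectral measure of $1/K$, and Eq.~(\ref{compl}) follows.

For $f=1$, Eq.~(\ref{compl}) states that the projected modes are complete on the cone. This is the analogue of the null plane anticommutation relation \cite{KSoper} and of the isometry property of the characteristic Cauchy problem for Dirac fields \cite{HN}. Below we will also need the explicit form (\ref{K}).

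Suppose now that we make the approximations of the one-dimensional model. That is, we set $E=\bar E$ in the oscillation phase and in the weight $E^2A$, and we extend the sums to all $E$ and $a$. Then Eqs.~(\ref{amp2}) and (\ref{compl}) give the identity
\be
\int dE\sum_a{\cal M}_k^\dagger{\cal M}_j=\pi\int d^4x\;\frac{|\psi(x)|^2}{r^2}\;e^{-i\Delta m_{jk}^2r/2\bar E}.
\label{sumrule}
\ee
All interference between different points has cancelled, for any $\psi$ and any $V$.

\section{Accuracy of the incoherent summation}

In a real experiment both the response and the phase depend on $E$, and the cancellation is incomplete. To bound the remainder we write
\be
E^2A(E)=w_0\,w(E),\qquad 0\le w\le1,\qquad w=0\ \ {\rm for}\ E\le E_1 ,
\ee
where $E_1>0$ is a threshold. We characterize the smoothness of the response by an energy $\sigma\le E_1/3$ such that
\be
|w|_n\equiv\big(\|w^{(n)}\|_2\,\|w^{(n+1)}\|_2\big)^{1/2}\le\sigma^{-n},\qquad n=1,2,3 .
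\label{smooth}
\ee
Here $\|\cdot\|_2$ is the $L^2$ norm. Let $m$ be an upper limit on all the neutrino masses, and introduce
\be
\kappa=\frac{m^2}{E_1},\qquad
l_f=\frac{2\Omega_m^2}{M^2\sigma}+\frac2M,\qquad
l_c=2(\kappa L+3)\,l_f .
\label{scales}
\ee
The quantity $l_f$ is a formation length in the sense of radiation theory. Over this distance the fastest muon falls behind the neutrino by $1/\sigma$. Finally, let
\be
N_*=\frac{g^2w_0}{8\pi^2}\int d^4x\,\frac{|\psi|^2}{r^2}
=\frac{g^2w_0}{16\pi^3}\int d\Omega\,\|\varphi_\Omega\|^2 .
\label{nstar}
\ee
According to Eq.~(\ref{golden}), $N_*$ is the number of events one would obtain if every decay were counted with $w=1$.

Our main result is the following. \emph{Under the assumptions 1--3, if $\kappa l_c\le0.2$ and $d=(l_c/\kappa)^{1/2}$, then for every pion state and all $j,k$}
\be
\boxed{\ |I_{jk}-I^{inc}_{jk}|\le\epsilon\,N_*,\qquad
\epsilon=30\,\kappa l_c=60\,\kappa l_f\,(\kappa L+3).\ }
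\label{main}
\ee
Since $\sum_j|c_j|\le1$, it follows that $|N-N^{inc}|\le\epsilon N_*$ for each flavor and for any number of neutrino states.

To prove Eq.~(\ref{main}) we fix $\Omega$ and write the rate as an expectation value. In the Appendix we construct a function $z(E)$ which is constant for $E\le0$, equals $E_1/2E$ for $E\ge E_1$, and obeys $|z|\le1$ and $|z|_n\le\sigma^{-n}$. On the support of $w$ the phase of $\nu_j$ is then $\kappa_jz(E)r$, where $\kappa_j=m_j^2/E_1\le\kappa$. For $b=w$ or $b=z$ put
\be
G_b(y)=\begin{cases}b(\Omega-1/y),&y>1/\Omega,\\ b(0),&y\le1/\Omega,\end{cases}
\qquad W=G_w(K),\quad Z=G_z(K).
\label{WZ}
\ee
The operator $W$ vanishes on the modes with $\omega_a<0$, as Eq.~(\ref{coh}) requires. We also need the ordered exponential
\be
T_\lambda=\sum_{n\ge0}\frac{(-i\lambda)^n}{n!}\,Z^n\,r^n\,\theta(L-r).
\ee
Changing the integration variable from $E$ to $\Omega$ and using Eqs.~(\ref{amp2}) and (\ref{compl}), we obtain
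\be
I_{jk}=\frac{g^2w_0}{16\pi^3}\int d\Omega\,(\varphi_\Omega,X\varphi_\Omega),\qquad
X=T_{\kappa_k}^\dagger W\,T_{\kappa_j}.
\ee
The same formula gives $I_{jk}^{inc}$ if $X$ is replaced by
\be
X^{inc}=\int dR\;h_R\,We^{-i\Delta ZR}\,h_R,\qquad \Delta=\kappa_j-\kappa_k .
\ee
By Eq.~(\ref{nstar}), it is enough to show that the operator norm $\|X-X^{inc}\|$, taken on the region $r\le L$, does not exceed $\epsilon$. The pion state has dropped out of the problem.

The two operators would coincide if $K$ commuted with $r$. Denote $DY\equiv i[r,Y]$, which is the derivative of $e^{i\tau r}Ye^{-i\tau r}$ at $\tau=0$. We show in the Appendix that
\begin{align}
\|D^pW\|,\ \|D^pZ\|&\le l_f^{\,p}, && p=0,1,2,3,\label{b1}\\
\|D^pT_\lambda\|&\le5\Lambda^p, && p=0,1,2,\quad|\lambda|\le\kappa,\label{b2}
\end{align}
where $\Lambda=(\kappa L+2)l_f$, so that $l_c=2\Lambda+2l_f$. We pass from $X$ to $X^{inc}$ in three steps.

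First we remove the mean mass. Let $\bar\kappa=(\kappa_j+\kappa_k)/2$ and, for $0\le s\le1$,
\be
X_s=T_{\lambda_-}^\dagger W\,T_{\lambda_+},\qquad \lambda_\pm=s\bar\kappa\pm\Delta/2 .
\ee
Then $X_1=X$ and $|\lambda_\pm|\le\kappa$. From $dT_\lambda/d\lambda=-iZT_\lambda r$ and $[Z,W]=0$ we see that the derivative of $X_s$ is a commutator:
\be
\frac{dX_s}{ds}=\bar\kappa\;D\big(T_{\lambda_-}^\dagger ZW\,T_{\lambda_+}\big).
\ee
The Leibniz rule and Eqs.~(\ref{b1}), (\ref{b2}) give $\|X-X_0\|\le25\,\kappa l_c$.

Second, let $\bar X$ be the average of $e^{i\tau r}X_0e^{-i\tau r}$ over a Gaussian distribution of $\tau$ with zero mean and variance $1/4d^2$. The term linear in $\tau$ averages to zero, and Taylor's formula gives
\be
\|\bar X-X_0\|\le\frac{\|D^2X_0\|}{8d^2}\le\frac{25\,l_c^2}{8d^2}.
\ee

Third, we identify $\bar X$. Denote by $r'$ and $r$ the distances standing to the left and to the right of the functions of $K$. Then $X_0$ is given by $We^{-i\Delta Z(r+r')/2}$, and the averaging multiplies it by $e^{-(r-r')^2/8d^2}$. For any real $a$
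\be
\int dR\;h_R(r')\,h_R(r)\,e^{-iaR}=e^{-(r-r')^2/8d^2}\,e^{-ia(r+r')/2}\,e^{-a^2d^2/2}.
\ee
Taking $a=\Delta Z$ we find
\be
\bar X-X^{inc}=\int dR\;h_R\,We^{-i\Delta ZR}\big(e^{\Delta^2Z^2d^2/2}-1\big)\,h_R .
\ee
Since $z\le1/2$ on the support of $w$ and $\int dR\,h_R^2=1$, the norm of this operator is at most $e^{\kappa^2d^2/8}-1$.

Adding the three contributions, we have for any $d$
\be
\|X-X^{inc}\|\le25\,\kappa l_c+\frac{25\,l_c^2}{8d^2}+e^{\kappa^2d^2/8}-1 .
\label{anyd}
\ee
For $d^2=l_c/\kappa$ and $\kappa l_c\le0.2$ the right side is less than $(25+3.13+0.13)\,\kappa l_c$. This proves Eq.~(\ref{main}).

Let us comment on this result.

\begin{enumerate}
\item The only properties of the source that enter $\epsilon$ are $\Omega_m$ and $L$. The pion packet may be of atomic size or longer than the pipe. The same bound applies to $K\to\mu\nu$ decays.

\item When $\epsilon$ is small, no additional damping factor should be applied to Eq.~(\ref{inc}). The localization factor discussed in \cite{HS} and the packet separation discussed in \cite{Jones} are already contained in the spread of $F$ in $R$ and $E$.

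\item The first power of $m^2$ cannot be improved. In a collinear decay the neutrino mass shifts $E$ by $-[v_\mu/(1-v_\mu)]\,m_j^2/2E$. On the slope of $w$ this changes $I_{jj}$ by an amount of order $(m_j^2\gamma_\mu^2/E\sigma)N_*$, which has the form $\kappa l_fN_*$. On the other hand, $I_{jj}^{inc}$ does not depend on $m_j$.

\item The bound is absolute. For a bin with $N$ events the relative error is at most $\epsilon N_*/N$, so the bound is weaker in bins which receive a very small part of the beam.
\end{enumerate}

\section{The MINOS setup}

We take $\Omega_m=120$ GeV, the energy of the NuMI protons. We set $M=0.1$ GeV, which leaves room for the Coulomb binding of muons in the materials of the beam line. As a model of a bin we use $w=\sin^4[\pi(E-E_b)/B]$ for $E_b\le E\le E_b+B$, with $B=1$ GeV and $E_b\ge E_1=1$ GeV. Expanding in cosines one finds $\|w^{(n)}\|_2^2\le(5B/128)(4\pi/B)^{2n}$ for $1\le n\le4$. Thus Eq.~(\ref{smooth}) holds with $\sigma=B/4\pi$, and
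\be
l_f<7.2\cdot10^{-9}\ {\rm m},\qquad \kappa=5.07\ {\rm km}^{-1}\,\frac{m^2}{1\,{\rm eV}^2}.
\ee
The resulting values of $\epsilon$ are given in Table~\ref{tab}. The slice thickness is $d=(4-5)$ mm for the ND and about $10$ cm for the FD.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
$m^2$ (eV$^2$) & 1 & 4 & 15 & 100\\
\hline
ND, $L=1.04$ km & $1.9\cdot10^{-8}$ & $2.2\cdot10^{-7}$ & $2.7\cdot10^{-6}$ & $1.2\cdot10^{-4}$\\
FD, $L=735$ km & $8.2\cdot10^{-6}$ & $1.4\cdot10^{-4}$ & $1.9\cdot10^{-3}$ & $8.2\cdot10^{-2}$\\
\hline
\end{tabular}
\caption{The error $\epsilon$ of Eq.~(\ref{main}), rounded upwards. The values hold for any pion state with energies below 120 GeV.}
\label{tab}
\end{table}

These numbers scale as $\Omega_m^2$. For $10$ GeV pions and $m^2=1$ eV$^2$ one has $\epsilon<1.3\cdot10^{-10}$ in the ND. For the same parameters the term (\ref{ahs}) is about $10^{-6}$ at $\sigma_{x\pi}=10^{-4}$ cm, the upper estimate of \cite{AHS}, and it reaches unity at $\sigma_{x\pi}\sim1$ m.

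Let us return to the loss of sensitivity at large mass splitting. For two neutrinos $P_{\mu\mu}=\bar P+\frac12\sin^22\theta\cos(\Delta m^2R/2E)$, where $\bar P=1-\frac12\sin^22\theta$. Integrating by parts in Eq.~(\ref{inc}) and using Eq.~(\ref{main}), we obtain for the quantum rate
\be
|N-\bar PN^0|\le\frac{\sin^22\theta}{2}\int dE\,A(E)\,\frac{2E}{\Delta m^2}\int dR\,\Big|\frac{\partial F}{\partial R}\Big|+\epsilon N_* ,
\label{large}
\ee
where $N^0=\int dE\,dR\,AF$. The oscillating part of the signal is thus limited by the profile of the unoscillated source. At a given profile, no coherence of the pion beam can lift this limit by more than $\epsilon N_*$.

As an example, for a narrow beam directed at the ND, Eq.~(\ref{golden}) gives the profile $e^{-x/l_{dec}}/(L-x)^2$, with $x=L-R$ between $0$ and $l_p$. At $E=3$ GeV the decay length is $l_{dec}=393$ m. Normalized to 1 at the target, the profile falls to $0.92$ and then rises to $1.46$ at the end of the pipe. Its total variation, including the two edges, is $3.1$ and its integral is about $690$ m. The oscillation depth at this energy is therefore suppressed by a factor of about $5.3\ {\rm eV}^2/\Delta m^2$ or smaller, before any averaging over energy. This supports the conclusion of \cite{HS} on the comparison of the two detectors. The constant deficit $1-\bar P$ remains, and it is constrained by the two-detector fit \cite{minosplus}. We do not reanalyze the data here.

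\section{Conclusions}

For two-body leptonic decays with an undetected muon, the coherent and incoherent summations over the decay pipe agree for any state of the parent. With the approximations usual in wave packet calculations the agreement is exact, Eqs.~(\ref{oned}) and (\ref{sumrule}). The correction proportional to the pion packet width is absent once the muon momentum is summed over.

With the full energy dependence of the phase and of the response, the difference obeys Eq.~(\ref{main}). It is controlled by a formation length, which is set by the muon mass, the maximal pion energy and the energy resolution. For the MINOS bins considered above this length is below $10$ nm. A search for eV sterile neutrinos in such a beam therefore needs no model of the pion wave packet beyond the unoscillated flux.

Our proof does not cover tagged or time-resolved measurements or three-body decays. It also leaves out matter effects on the neutrino, radiative corrections and inelastic interactions of the muon during its formation.

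\section*{Appendix. Bounds on the commutators}

\emph{The function $z$.} Let $f(t)=0$ for $t\le0$, $f=21t^3-35t^4+15t^5$ for $0\le t\le1$, and $f=t^{-2}$ for $t\ge1$. This function is non-negative and twice continuously differentiable. Put
\be
z(E)=\frac12\int_{E/E_1}^\infty dt\,f(t).
\ee
Then $0<z\le7/8$, and $z=E_1/2E$ for $E\ge E_1$. The squared norms of $f,f',f'',f'''$ are $1.15$, $4.6$, $94.3$ and $4900$. Hence $E_1^n|z|_n\approx0.76,\ 2.3,\ 13$ for $n=1,2,3$, and $|z|_n\le(3/E_1)^n\le\sigma^{-n}$.

\medskip
\emph{Proof of Eq.~(\ref{b1}).} We use the standard Fourier method for commutators with functions of an operator (see \cite{AP}). Since $e^{i\tau r}He^{-i\tau r}=H-\tau\alpha_r$, we have
\be
e^{i\tau r}Ke^{-i\tau r}=2\Pi(H-\tau\alpha_r)^{-1}\Pi,\qquad
\|D^pK\|\le\frac{2\,p!}{M^{p+1}} .
\label{DK}
\ee
The inequality follows from the geometric series in $\tau$. This is where the muon mass is essential.

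For a Hermitian operator $Y$ with $y_p=\|D^pY\|$, Duhamel's formula gives
\be
\|De^{iY}\|\le y_1,\qquad\|D^2e^{iY}\|\le y_1^2+y_2,\qquad\|D^3e^{iY}\|\le y_1^3+3y_1y_2+y_3 .
\label{duh}
\ee
For $Y=tK$ the right sides are at most
\be
v,\qquad v^2+\frac{2v}{M},\qquad v^3+\frac{6v^2}{M}+\frac{6v}{M^2},
\qquad{\rm where}\ \ v=\frac{2|t|}{M^2}.
\label{poly}
\ee
Let $G$ be either of the functions (\ref{WZ}), and write $G'(y)=\int dt\,\eta(t)e^{ity}$. Then
\be
G(K)=G(0)+\int dt\,\eta(t)\,\frac{e^{itK}-1}{it}.
\label{four}
\ee
The Cauchy--Schwarz inequality with the weight $c^2+t^2$, optimized over $c$, gives Carlson's inequality
\be
\int dt\,|t|^{n-1}|\eta(t)|\le\big(\|G^{(n)}\|_2\,\|G^{(n+1)}\|_2\big)^{1/2}.
\label{carl}
\ee

To evaluate these norms put $\omega=1/y$ and $\vartheta=\omega\,d/d\omega$. Then $d^n/dy^n=(-\omega)^n\vartheta(\vartheta+1)\cdots(\vartheta+n-1)$, so that
\be
\|G^{(n)}\|_2^2=\int_0^\Omega d\omega\;\omega^{2n-2}\,\big|\vartheta(\vartheta+1)\cdots(\vartheta+n-1)\,b(\Omega-\omega)\big|^2 .
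\ee
With this weight, integration by parts gives ${\rm Re}\,(\phi,\vartheta\phi)=-(n-\frac12)(\phi,\phi)\le0$ for bounded $\phi$ vanishing at $\omega=\Omega$. The last condition holds here for $n\le4$, because $b'$, $b''$ and $b'''$ vanish at $E=0$. Therefore replacing any factor $\vartheta+j$ by $\vartheta-j$ does not decrease the integral. Since $\vartheta(\vartheta-1)\cdots(\vartheta-n+1)=\omega^nd^n/d\omega^n$, we get
\be
\|G^{(n)}\|_2\le\Omega^{2n-1}\|b^{(n)}\|_2 .
\ee
The right side of Eq.~(\ref{carl}) is then at most $(\Omega^2/\sigma)^n$ for $n=1,2,3$. By Eq.~(\ref{four}), the norms $\|D^pG(K)\|$ are bounded by the polynomials (\ref{poly}) taken at $v=2\Omega^2/M^2\sigma$. These do not exceed $(v+2/M)^p\le l_f^{\,p}$. The case $p=0$ follows from $|b|\le1$.

\medskip
\emph{Proof of Eq.~(\ref{b2}).} Let $S(R)=e^{-i\lambda ZR}$ with $0\le R\le L$. For $p\le3$, Eqs.~(\ref{b1}) and (\ref{duh}) give $\|D^pS\|\le[(\kappa L+1)l_f]^p$. Since $S'=-i\lambda ZS$, the Leibniz rule gives $\|D^pS'\|\le\kappa\Lambda^p$.

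Divide the region $r\le L$ into shells $n\le\kappa r<n+1$, with projectors $P_n$. On each shell
\be
T_\lambda P_n=\Big[S(n/\kappa)+\int_{\rm shell}dR\;S'(R)\,\theta(r-R)\Big]P_n .
\ee
The operation $D$ annihilates functions of $r$, and the shell has thickness at most $1/\kappa$. Thus $\|D^pT_\lambda P_n\|\le2\Lambda^p$ for $p\le3$.

It remains to sum over the shells without losing a factor equal to their number. Fix $p\le2$, and put $Y_n=D^pT_\lambda P_n$ and $\rho_n=1+i(\kappa r-n-\frac12)$. We have $\rho_nY_n=Y_n\rho_n+\kappa DY_n$, and $|\rho_n|\le\sqrt5/2$ on the $n$th shell. Hence
\be
\|\rho_nY_n\varphi\|\le2\Lambda^p\big(\tfrac{\sqrt5}{2}+\kappa\Lambda\big)\|P_n\varphi\| .
\ee
For every $r$ one has $\sum_n|\rho_n|^{-2}\le\pi+1$. The Cauchy--Schwarz inequality, applied at each point, then yields
\be
\Big\|\sum_nY_n\varphi\Big\|^2\le(\pi+1)\sum_n\|\rho_nY_n\varphi\|^2
\le4(\pi+1)\big(\tfrac{\sqrt5}{2}+\kappa\Lambda\big)^2\Lambda^{2p}\,\|\varphi\|^2 .
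\ee
Since $\kappa\Lambda\le\kappa l_c/2\le0.1$, the numerical factor is less than $25$. This proves Eq.~(\ref{b2}).

\begin{thebibliography}{99}
\bibitem{HS} D.~Hernandez and A.~Yu.~Smirnov, Phys. Lett. B 706 (2012) 360, arXiv:1105.5946.
\bibitem{minos} P.~Adamson et al. (MINOS), Phys. Rev. Lett. 107 (2011) 011802.
\bibitem{recent} D.~Bar\v{c}ot et al., arXiv:2606.30135; DUNE Collaboration, arXiv:2611.10271.
\bibitem{AHS} E.~Kh.~Akhmedov, D.~Hernandez and A.~Yu.~Smirnov, JHEP 04 (2012) 052, arXiv:1201.4128.
\bibitem{Jones} B.~J.~P.~Jones, Phys. Rev. D 91 (2015) 053002, arXiv:1412.2264.
\bibitem{Cardall} C.~Y.~Cardall, Phys. Rev. D 61 (2000) 073006, hep-ph/9909332.
\bibitem{KS} R.~Krueger and T.~Schwetz, arXiv:2303.15524.
\bibitem{DMS} I.~Dobrev, K.~Melnikov and T.~Schwetz, arXiv:2504.10600.
\bibitem{GS} W.~Grimus and P.~Stockinger, Phys. Rev. D 54 (1996) 3414.
\bibitem{KNW} K.~Kiers, S.~Nussinov and N.~Weiss, Phys. Rev. D 53 (1996) 537; L.~Stodolsky, Phys. Rev. D 58 (1998) 036006.
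\bibitem{KSoper} J.~B.~Kogut and D.~E.~Soper, Phys. Rev. D 1 (1970) 2901.
\bibitem{HN} D.~H\"afner and J.-P.~Nicolas, arXiv:0903.0515.
\bibitem{minosplus} P.~Adamson et al. (MINOS+), Phys. Rev. Lett. 122 (2019) 091803.
\bibitem{AP} A.~B.~Aleksandrov and V.~V.~Peller, Russian Math. Surveys 71 (2016) 605.
\end{thebibliography}

\end{document}
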